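\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lch}{\operatorname{lch}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[The worst 1-PS for toric varieties with isolated singularities]{The worst destabilizing 1-parameter subgroup for toric varieties with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kempf, every GIT unstable point has a worst destabilizing 1-parameter subgroup. Jackson and Swinarski showed that for the Chow point of a toric curve with one singular point, its description persists in large degree, and they raised the question for surfaces. We prove persistence in every dimension, for arbitrary isolated toric singularities, normal or not. The weights are affine outside a fixed finite set of monomials, the subdivision they induce is eventually constant, and they are rational functions of the degree. The polytope may be any simplex, or more generally any uniformly relatively K-stable polytope; relative K-semistability is necessary. The limiting weights depend only on the singularities, and for surfaces this holds with no stability hypothesis.
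\end{abstract}

\maketitle

\section{Introduction}

Mumford showed that a sufficiently bad singular point makes a projective variety Chow unstable in all large multiples of a polarisation \cite{Mumford}. Kempf's theorem \cite{Kempf} then supplies a worst 1-parameter subgroup (1-PS) in each degree. These subgroups live in groups of growing rank, and one would like to describe them all with a finite amount of data.

Jackson and Swinarski \cite{JS} did this for the monomial curves attached to a numerical semigroup. In large degree, a fixed number of initial weights are constant, and the others lie on a line whose coefficients are rational functions of the degree. They call this \emph{persistence}. They left toric surfaces open, and reported computations suggesting that surfaces behave differently. Here we determine what persists in higher dimension.

Let $P\subset\RR^n$ be an $n$-dimensional lattice polytope. For each vertex $p$, let $\sigma_p$ be the cone spanned by $P-p$, and let $\Gamma_p\subset\sigma_p\cap\ZZ^n$ be a submonoid with finite complement. We assume throughout that
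\begin{equation}\label{eq:iso}
\text{the primitive normals of the facets through any edge extend to a basis of }\ZZ^n.
\end{equation}
This is automatic for $n\le2$. For large $d$, the monomials with exponents in
\[
A_d=\{a\in dP\cap\ZZ^n : a-dp\in\Gamma_p\text{ for every vertex }p\}
\]
embed the toric variety $X=\bigcup_p\operatorname{Spec}\mathbf k[\Gamma_p]$, where $\mathbf k$ is algebraically closed. Every polarised toric variety with isolated singularities arises in this way. Let $w_d\in\RR^{A_d}$ be the weight vector of the worst 1-PS of the general linear group for the Chow point of this embedding. We scale it to have sum $\vol(dP)$; the weights in \cite{JS} are twice ours. The stability condition below and the affine function $s_P$ are recalled in Definition~\ref{def:stable}.

\begin{maintheorem}[Persistence in every dimension]
Suppose that $P$ is a simplex or, more generally, is uniformly relatively K-stable. Then there are an integer $d_0$ and finite sets $I_p\subset\Gamma_p$ such that for all $d\ge d_0$,
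\[
w_d(a)=\ell_d(a)+\sum_p u_{p,d}(a-dp),
\]
where $\ell_d$ is affine, and $u_{p,d}$ is positive on $I_p$ and zero on the rest of $\Gamma_p$. Moreover:
\begin{enumerate}
\item The subdivision of $\sigma_p$ induced by $u_{p,d}$ does not depend on $d$. The values of $u_{p,d}$ and the coefficients of $\ell_d$ are rational functions of $d$.
\item We have $u_{p,d}=u_p+O(1/d)$, where $u_p$ has finite support and depends only on $\Gamma_p$. If $X$ is smooth at the fixed point $p$, then $I_p=\emptyset$.
\item On $dP$ we have $\ell_d=1+O(1/d)$. If $n\ge2$, then
\[
\ell_d(a)=1-\frac{s_P(a/d)}{2d}+O(d^{-2}).
\]
\end{enumerate}
\end{maintheorem}

In particular, the theorem applies to the monomials of degree at most $d$ in any cofinite submonoid of $\NN^n$. The case $n=1$ of this is the setting of \cite{JS}. There the exceptional weights are even constant in $d$. Example~\ref{ex:pinch} shows that this extra feature fails for surfaces, so the rational functions in (1) are needed.

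The hypotheses are close to optimal. The conclusion can fail for non-isolated singularities (Example~\ref{ex:product}), and it always fails if $P$ is not relatively K-semistable (Proposition~\ref{prop:necessary}). For surfaces, the limit can nevertheless be found for every $P$.

\begin{theorem}\label{thm:surface}
Let $n=2$ and let $P$ be arbitrary. Then $w_d(a)-1-\sum_pu_p(a-dp)$ tends to $0$ uniformly on $A_d$.
\end{theorem}

The closest work in higher dimension concerns the scale $1/d$. Following \cite{Yao}, Li, Sheng and Yao \cite{LSY} identify the worst 1-PS of a normal toric variety with the shortest vector in the secondary polytope. For smooth $X$ they prove that $d(w_d-1)$ converges in $L^2$ to a multiple of Sz\'ekelyhidi's optimal function \cite{Sz}; see \cite{QSD} for the associated subdivisions. Lee and Yotsutani \cite{LY} deduce asymptotic Chow polystability from uniform K-stability when the Futaki--Ono invariants vanish and the vertex cones have suitable triangulations. Our concern is with singularities that destabilize, and these move the weights by an amount of order one. The finiteness of $I_p$ is related in spirit to the asymptotic Lech inequality \cite{HMQS,MaS}, but it requires control of the second-order term.

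The idea of the proof is that a convex function which is positive on too large a region near a vertex can be improved by truncating it, because lattice points on the boundary are overcounted relative to volume. At a singular vertex, truncation at a constant height can create a larger error of the opposite sign. We use Poisson summation to confine this error to finitely many directions, and the Brunn--Minkowski inequality to remove it in each of them.

\subsection{Outline of the paper}
Section~\ref{sec:opt} sets up the optimisation problem, and Section~\ref{sec:size} bounds its solution. Section~\ref{sec:local} contains the truncation theorem. We prove the Main Theorem in Section~\ref{sec:main} and give examples in Section~\ref{sec:ex}. Three lattice point estimates are proved in Appendix~\ref{app:A}, and Theorem~\ref{thm:surface} is proved in Appendix~\ref{app:B}.

\section{The worst 1-PS for Chow points of toric varieties as a convex optimisation problem}\label{sec:opt}

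Write $Q=dP$ and $A=A_d$, with $d$ large. Convex functions are understood to be continuous. The symbol $\sum_Y$ denotes a sum over the lattice points of $Y$. Rational hyperplanes carry Lebesgue measure normalised by the lattice. The letters $c,C$ denote positive constants depending only on $P$ and the $\Gamma_p$; further dependence is shown by subscripts.

\subsection{The worst 1-PS}
The torus of $X$ acts on the coordinates with distinct characters. By the Kempf--Morrison Lemma \cite[Prop.~4.7]{MS}, there is therefore a diagonal worst 1-PS; see \cite[\S2]{JS} or \cite{LSY}. For $f\in\RR^A$, let $\lch(f)$ be the largest convex function on $Q$ that is at most $f$ on $A$. By \cite[Ch.~7, Lem.~1.9 and Ch.~8, Thm.~3.1]{GKZ}, the Hilbert--Mumford function at $f$ is $(n+1)!$ times
\[
E(f):=\int_Q\lch(f)=\min_{\nu\in\Sigma}\langle\nu,f\rangle .
\]
Here $\Sigma\subset\RR_{\ge0}^A$ is the secondary polytope, scaled so that its points have coordinate sum $\vol(Q)$. The next lemma is essentially contained in \cite{JS,LSY}.

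\begin{lemma}\label{lem:opt}
The vector $w=w_d$ is the point of $\Sigma$ nearest the origin, and it is the unique maximiser of $E(f)-\frac12\|f\|^2$. It agrees with $\lch(w)$ on $A$. The linear functional
\[
\Delta(g):=\sum_Awg-\int_Qg
\]
is nonnegative on convex functions. It vanishes on affine functions and on $\lch(w)$.
\end{lemma}

\begin{proof}
The nearest point $w$ satisfies $E(f)\le\langle w,f\rangle$, with equality at $f=w$. So it maximises both $E(f)/\|f\|$ and $E(f)-\frac12\|f\|^2$. The restriction $w'$ of $\lch(w)$ satisfies $0\le w'\le w$ and $\|w\|^2=E(w')\le\langle w,w'\rangle$, so $w'=w$. Finally, $\int_Qg\le E(g|_A)$ for convex $g$.
\end{proof}

From now on we also write $w$ for $\lch(w)$.

\subsection{Stable polytopes}
Fix an interior point $o$ of $P$. The following definition goes back to Donaldson \cite{Don}.

\begin{definition}\label{def:stable}
Let $s_P$ be the affine function for which $\mathcal L(f)=\int_{\partial P}f-\int_Ps_Pf$ vanishes on affine functions. We call $P$ \emph{relatively K-semistable} if $\mathcal L\ge0$ on convex functions. We call it \emph{uniformly relatively K-stable} if there is $\delta\in(0,1)$ such that $\mathcal L(f)\ge\delta\int_{\partial P}f$ for all convex $f\ge0$ with $f(o)=0$.
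\end{definition}

The second condition holds for the polytope of any toric manifold with an extremal K\"ahler metric \cite{CLS}. For simplices we include a direct proof.

\begin{lemma}\label{lem:simplex}
Every simplex is uniformly relatively K-stable.
\end{lemma}

\begin{proof}
Let $F_p$ be the facet opposite $p$, and let $G(t)=t^{n+1}(1-t)$. Then $\int_0^1G\phi''=\phi(1)+\int_0^1G''\phi$, and $G''(t)/t^{n-1}$ is affine in $t$. It follows that
\[
\mathcal L(f)=\sum_p\int_{F_p}\int_0^1G(t)\,\partial_t^2f\big(p+t(y-p)\big)\,dt\,dy,
\]
since the right side has the required form and vanishes on affine functions. At an interior point $x$ the vectors $x-p$ span $\RR^n$. So for convex $f$, the number $\mathcal L(f)\ge0$ controls the mass of the Hessian of $f$ on compact subsets of the interior.

Suppose that $f_j\ge f_j(o)=0$ are convex, with $\int_{\partial P}f_j=1$ and $\mathcal L(f_j)\to0$. A subsequence converges locally uniformly in the interior. The limit is affine, hence zero. Since $f_j$ increases along rays from $o$, its integral over the $\eps$-neighbourhood of $\partial P$ is at most $C\eps$. Thus $\int_Pf_j\to0$ and $\mathcal L(f_j)\to1$, a contradiction.
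\end{proof}

\section{The size of the weights}\label{sec:size}

In this section and the next, $n\ge2$.

\subsection{Sums and integrals}
Let $\rho(x)$ be $1$ plus the distance from $x$ to the nearest vertex of $Q$. For $0<\lambda<1$, let $Q_\lambda$ be the image of $Q$ under the homothety with centre $do$ and ratio $\lambda$. The next three lemmas are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:count}
Let $K\subset Q$ be a closed convex set containing $do$. Let $D=Q\setminus K$, and let $b$ be the number of lattice points of $D\cap\partial Q$.
\begin{enumerate}
\item At most $C_rb$ lattice points of $D$ lie within distance $r$ of $K$.
\item For $k=0,1$ we have $\sum_D\rho^{-k-1}\le C\sum_{D\cap\partial Q}\rho^{-k}$.
\item If $b\le cd$, then $\rho\le Cb$ on $D$.
\item The set $D\setminus Q_\lambda$ has at most $C((1-\lambda)d+1)b$ lattice points.
\end{enumerate}
\end{lemma}

Let $v\ge0$ be convex on $Q$, with $v(do)=0$. Put
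\[
h_t=\min(v,t),\qquad b(t)=\sum_{\partial Q}1_{\{v>t\}},\qquad S(t)=\sum_{\partial Q}h_t=\int_0^tb(s)\,ds .
\]
Applying Lemma~\ref{lem:count}(2) to level sets gives $\sum_Qh_t\le CdS(t)$.

\begin{lemma}\label{lem:quad}
For all $\eps,t>0$,
\[
\sum_Qh_t-\int_Qh_t\ge(\tfrac12-\eps)S(t)-Ct\,b(t)-C_\eps t .
\]
\end{lemma}

\begin{lemma}\label{lem:stab}
Suppose that $P$ is uniformly relatively K-stable. There is $c_0>0$ such that, if $d$ is large and $b(t)\le c_0d$, then
\[
\frac1d\sum_Qs_P(\cdot/d)\,h_t\le(1-\delta/2)S(t).
\]
\end{lemma}

\subsection{The least squares approximation}
We use the standard fact that the sum of a polynomial over $dP\cap\ZZ^n$ is a polynomial in $d$, and that for polynomial $f$,
\begin{equation}\label{eq:EM}
\sum_{Q}f(\cdot/d)=d^n\int_Pf+\frac{d^{n-1}}2\int_{\partial P}f+O(d^{n-2});
\end{equation}
see \cite{BV,Don}. Both statements remain true with $A$ in place of $Q$.

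Let $\Pi$ be the orthogonal projection of $\RR^A$ onto the affine functions. It satisfies $|\Pi f|\le Cd^{-n}\sum_A|f|$ on $Q$. The function $\Pi w$ is determined by the equations $\langle\Pi w,f\rangle=\int_Qf$ for affine $f$. Hence \eqref{eq:EM} gives
\begin{equation}\label{eq:reg}
\Pi w=1-\frac{s_P(\cdot/d)}{2d}+O(d^{-2}).
\end{equation}
Now let $\ell$ be an affine function supporting $w$ at $do$, and take $v=w-\ell$.

\begin{proposition}\label{prop:size}
Suppose that $P$ is uniformly relatively K-stable. After decreasing $c_0$, the following hold for large $d$.
\begin{enumerate}
\item $\sum_{\partial Q}v\le C$, $\ v\le C/\rho$, and $\ell=1+O(1/d)$.
\item If $b(t)\le c_0d$, then $0\ge\Delta(h_t)\ge cS(t)-Ct(b(t)+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $w=\Pi w+v-\Pi v$, and $A$ omits boundedly many lattice points of $Q$. So when $b(t)\le c_0d$, Lemmas~\ref{lem:quad} and~\ref{lem:stab} and \eqref{eq:reg} give
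\begin{equation}\label{eq:basic}
\Delta(h_t)\ge\tfrac\delta8S(t)-Ct(b(t)+1)+\langle v-\Pi v,h_t\rangle .
\end{equation}

Take $t=\max v$, and write $S=\sum_{\partial Q}v$. Since $\Delta(v)=0$, we get $\|v-\Pi v\|^2+\frac\delta8S\le C\max v$. Hence $|\Pi v|\le Cd^{1-n}S\le Cd^{1-n}\max v$. The maximum of $v$ is attained at a vertex, so $\|v-\Pi v\|\ge\frac12\max v$. Thus $\max v$ and $S$ are bounded, and $\ell=\Pi w-\Pi v=1+O(1/d)$. Also $b(t)\le C/t$, so Lemma~\ref{lem:count}(3) gives $v\le C/\rho$. This proves (1).

For (2), put $g=(v-t)_+$. Then $\Delta(h_t)=-\Delta(g)\le0$. Since $v=h_t+g$, we have $\langle v-\Pi v,h_t\rangle\ge-\langle\Pi g,h_t\rangle$. By Lemma~\ref{lem:count}(2) and (3),
\[
\sum_Qg\le Cb(t)\sum_Qv/\rho\le Cb(t).
\]
Therefore $|\langle\Pi g,h_t\rangle|\le Cd^{1-n}b(t)S(t)\le Cc_0S(t)$. For small $c_0$ this is absorbed by the first term of \eqref{eq:basic}.
\end{proof}

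\section{Truncating a convex function near a vertex}\label{sec:local}

The error $Ct\,b(t)$ in Proposition~\ref{prop:size} can be as large as the main term. We remove it by truncating more carefully. Fix $\sigma=\sigma_p$. For a compactly supported function $f$ on $\RR^n$ or $\RR$, let $\disc(f)$ be its sum over the lattice minus its integral. Functions on $\sigma$ are extended by zero.

\begin{theorem}\label{thm:local}
Consider a sequence of numbers $B\to\infty$ and of convex functions $u\ge0$ on $\sigma$ with bounded support, such that $u$ is positive at no more than $B$ lattice points of $\partial\sigma$. Fix $\eps>0$. Along a subsequence, there are convex functions $g\ge(u-1)_+$ on $\sigma$, supported in a ball of radius $O(B)$, such that $h=u-g$ satisfies
\[
\disc(h)\ge\frac12\sum_{\partial\sigma}\min(u,1)-C\eps B-o(B).
\]
Moreover, $h$ is uniformly bounded on lattice points and is negative at only $O(B)$ of them.
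\end{theorem}

Here $C$ depends only on $\sigma$. The symbols $O$ and $o$ refer to the sequence, with all other parameters fixed. We may assume that $\eps$ is small.

The obvious choice $g=(u-1)_+$ does not work. For the cone over the rational normal curve of degree $r$, the region below level $k$ has area $rk^2/2$ but only $rk^2/2-(r/2-1)k$ lattice points.

\subsection{Notation}
Put $R=B^{1/(n-1)}$, $\varphi=(1-u)_+$, $D=\{u>0\}$ and $K=\{u\le1\}$. We have $u(x+z)\le u(x)$ for $x,z\in\sigma$.

Each point of $\sigma$ is a convex combination of lattice points within distance $C$, lying on the same faces. So each point of $D\cap\partial\sigma$ is within distance $C$ of a lattice point of $D\cap\partial\sigma$, and
\begin{equation}\label{eq:area}
\operatorname{area}(D\cap\partial\sigma)\le CB .
\end{equation}
On each ray of $\sigma$, the function $u$ vanishes within distance $CB$, so $D$ lies in a ball of radius $CB$. It also vanishes at some boundary point of norm at most $CR$. Fix $e$ in the interior of $\sigma$. Then each point of $D$ is $y+se$ with $y\in D\cap\partial\sigma$ and $0\le s\le CR$. Hence $D$ has at most $CRB$ lattice points.

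Fix a linear form $\zeta$ in the interior of the dual cone $\sigma^\vee$. For a large constant $\Lambda$, define on $\sigma$
\[
\eta=\min\big(1,(2-\zeta/\Lambda R)_+\big),\qquad f=\eta\min(u,1)=\eta-\eta\varphi,\qquad f_\infty=(1-\eta)\min(u,1).
\]

\subsection{Far from the vertex}

\begin{lemma}\label{lem:far}
We have $\disc(f_\infty)\ge\frac12\sum_{\partial\sigma}f_\infty-CB/\Lambda$.
\end{lemma}

\begin{proof}
Let $e_j$ generate the rays of $\sigma$, with $\zeta(e_j)=1$. A triangulation of $\sigma$ without new rays gives piecewise linear $\alpha_j\ge0$ with $x=\sum\alpha_j(x)e_j$. The functions $\theta_j=(1-\eta)\alpha_j/\zeta$ have sum $1-\eta$.

Fix $j$ and write $\theta=\theta_j$. It vanishes on the facets not containing $e_j$. Its extension by zero to $\sigma+\RR e_j$ is $C/(\Lambda R)$-Lipschitz and nondecreasing along $e_j$. By \eqref{eq:iso}, there are lattice coordinates $(y,z)\in\RR_{\ge0}^{n-1}\times\RR$ on $\sigma+\RR e_j$ in which $e_j$ points in the positive $z$ direction.

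For $0<s<1$, the set $\{u\le s\}$ is the epigraph of a finite convex function $k(y)$. Put $D_s=\{u>s\}$. Write $y=\sum c_i(y)y_i$, using the multilinear weights on the vertices $y_i$ of the unit cube containing $y$. The integral $\int_{-\infty}^k\theta(y,z)\,dz$ is convex and nondecreasing in $k$. Hence
\begin{align*}
\int_{-\infty}^{k(y)}\theta(y,z)\,dz&\le\sum_ic_i(y)\int_{-\infty}^{k(y_i)}\theta(y,z)\,dz\\
&\le\sum_ic_i(y)\Big(\sum_{z\in\ZZ,\ z<k(y_i)}\theta(y_i,z)+\frac{C(N_i+1)}{\Lambda R}\Big),
\end{align*}
where $N_i$ counts the lattice points of $D_s$ over $y_i$.

Integrate over the projection of $D_s$. At most $CRB$ points $y_i$ occur. Each receives total weight at most $1$, and at most $\frac12$ if it is on the boundary of the orthant. All points of $\partial\sigma$ where $\theta\ne0$ lie over that boundary. Thus
\[
\int_{D_s}\theta\le\sum_{D_s}\theta-\frac12\sum_{D_s\cap\partial\sigma}\theta+\frac{CB}\Lambda .
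\]
Now sum over $j$ and integrate over $s$.
\end{proof}

\subsection{Reduction to finitely many directions}
For a primitive integral linear form $\xi$, the \emph{profile} of a function $\phi$ is $\phi^\xi(x)=\int_{\{\xi=x\}}\phi$. We use three elementary facts.

\begin{enumerate}
\item[(a)] Suppose that $\phi\ge0$ is bounded, is supported in a ball of radius $O(R)$, and has convex superlevel sets on $\{\xi=k\}$, where $k\in\ZZ$. Then $\sum_{\{\xi=k\}}\phi=\phi^\xi(k)+O(R^{n-2})$. Within such a ball, two nonparallel slabs of bounded width overlap in volume $O(R^{n-2})$ and in $O(R^{n-2})$ lattice points. Note that $R^{n-2}=o(B)$.

\item[(b)] Let $W=\omega^{n+1}$, where $\omega\ge0$ is concave on a compact interval and zero outside it. At distance at least $H$ from both endpoints we have $|\omega'|\le\max\omega/H$, so $W'$ has variation at most $C\max W/H$ there. This bounds the total error of the midpoint or trapezium rule on disjoint unit intervals in that region.

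\item[(c)] Let $\omega\ge0$ be concave on $[k,k+1]$, with endpoint values $\omega_0,\omega_1$, and let $q\in\{n,n+1\}$. Comparison with the chord bounds the \emph{trapezium error} of $\omega^q$ from above:
\[
\frac{\omega_0^q+\omega_1^q}2-\int_k^{k+1}\omega^q\le C\max(\omega_0,\omega_1)^{q-2}(\omega_1-\omega_0)^2 .
\]
\end{enumerate}

By the Brunn--Minkowski inequality, (b) applies to $\eta^\xi$ and $(\eta\varphi)^\xi$. Both are $O(B)$.

\begin{lemma}\label{lem:fourier}
There is a finite set $\Xi$ of primitive forms, depending only on $\sigma$ and $\eps$, such that for each fixed $\Lambda$,
\[
\disc(f)\ge\sum_{\xi\in\Xi}\disc(f^\xi)-C\eps B-o(B).
\]
It contains the inner facet normals of $\sigma$, no two opposite forms, and no element of $-\sigma^\vee$.
\end{lemma}

\begin{proof}
For $z\in\sigma$, monotonicity and \eqref{eq:area} give
\[
\int|f(x+z)-f(x)|\,dx=2\int_{\sigma\setminus(z+\sigma)}f\le C|z|B .
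\]
In particular $|\hat f(m)|\le CB$ for $0\ne m\in\ZZ^n$. Let $\kappa$ be a smooth probability density supported in $\sigma\cap\{|z|\le\eps\}$. Put $\tilde f=\int f(\cdot+z)\kappa(z)\,dz$ and $r=f-\tilde f$. Then $\int r=0$ and $\int|r|\le C\eps B$. Also $r\ge0$ on $\ZZ^n$, because for small $\eps$ a lattice point outside $\sigma$ stays outside after adding $z$.

By Poisson summation, $\disc(\tilde f)$ is the sum of the Fourier transform of $\tilde f$ over $\ZZ^n\setminus0$, and $\disc(\tilde f^\xi)$ is its sum over $\ZZ\xi\setminus0$. Choose $\Xi$, with the stated normalisations, so that the sum of $|\hat\kappa(m)|$ over the remaining $m$ is at most $\eps$. The required inequality then holds for $\tilde f$. It remains to prove it for $r$.

Let $J_\xi$ be the union of the intervals $[k-\frac12,k+\frac12)$, $k\in\ZZ$, that come within distance $H$ of an endpoint of the support of $\eta^\xi$ or $(\eta\varphi)^\xi$. Apply (a) and (b) to $\eta$, $\eta\varphi$ and their translates. For a large fixed $H$ this gives
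\[
\disc(r^\xi)\le\sum_{\xi^{-1}(J_\xi)}r+\int_{\xi^{-1}(J_\xi)}|r|+\frac{\eps B}{\#\Xi}+o(B).
\]
The slabs for different $\xi$ have negligible overlap, and $r\ge0$ on $\ZZ^n$. So
\[
\sum_{\xi\in\Xi}\disc(r^\xi)\le\disc(r)+C\eps B+o(B).\qedhere
\]
\end{proof}

Put $x_\xi=\min_K\xi$ for those $\xi\in\Xi$ that lie in the interior of $\sigma^\vee$. Then $x_\xi\le C|\xi|R$. Fix $\Lambda\ge1/\eps$ so large that $K$ meets $\{\eta=1\}$, and $\eta=1$ on each set $\sigma\cap\{\xi\le x_\xi+R\}$.

Pass to a subsequence along which $K/R$ converges locally to a closed convex set $K_\infty$. We have $K_\infty+\sigma=K_\infty$, so the inner facet normals of $K_\infty$ lie in $\sigma^\vee$. Call $\xi\in\Xi$ \emph{resonant} if it is an inner facet normal of $K_\infty$ but not of $\sigma$.

Suppose that $(\eta\varphi)^\xi$ fails to be $o(B)$ within bounded distance of the left or right endpoint of its support. Then the corresponding face of $K_\infty\cap\{\zeta\le2\Lambda\}$ has positive area in $\{\zeta<2\Lambda\}$. So $\xi$ or $-\xi$, respectively, is an inner facet normal of $K_\infty$. Thus, for $\xi\in\Xi$:
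\begin{enumerate}
\item[(d)] The profile $(\eta\varphi)^\xi$ is $o(B)$ within bounded distance of the right endpoint of its support. The same holds at the left endpoint, unless $\xi$ is resonant or is a facet normal of $\sigma$.
\end{enumerate}
Finally, $\eta^\xi$ is a dilate of a fixed piecewise polynomial function, which is continuous except for a jump at $0$ when $\xi$ is a facet normal of $\sigma$. So $\disc(\eta^\xi)=\frac12\eta^\xi(0)+o(B)$ in that case, and $\disc(\eta^\xi)=o(B)$ otherwise.

\subsection{If $\xi$ is not resonant}

\begin{lemma}\label{lem:nonres}
If $\xi$ is the inner normal of a facet $F$ of $\sigma$, then
\[
\disc(f^\xi)\ge\frac12\sum_Ff-C\eps B-o(B).
\]
For every other nonresonant $\xi\in\Xi$, we have $\disc(f^\xi)=o(B)$.
\end{lemma}

\begin{proof}
The second statement follows from (b) and (d), since $H$ is arbitrary.

For the first, put $W=(\eta\varphi)^\xi=\eta^\xi-f^\xi$. Projecting along $e$ and using \eqref{eq:area} gives $0\le f^\xi\le CB$. Hence, on $[0,H]$, the unimodal function $W$ is at least $c\Lambda^{n-1}B$ and has variation at most $CB$. By (c), its trapezium error there is at most
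\[
\frac{C}{\Lambda^{n-1}B}\sum_{0\le k<H}\big(W(k+1)-W(k)\big)^2\le C\eps B .
\]
For a large integer $H$, the error on $[H,\infty)$ is at most $\eps B+o(B)$, by (b) and (d). So $\disc(W)\le\frac12W(0)+C\eps B+o(B)$. Subtract this from $\disc(\eta^\xi)$ and use (a).
\end{proof}

\subsection{If $\xi$ is resonant}
In this case $x_\infty=\min_{K_\infty}\xi$ is positive. Every compact subset of $\sigma\cap\{\xi<x_\infty\}$ eventually lies in $D/R$, so $\partial\sigma\cap\{\xi<x_\infty\}$ has finite area by \eqref{eq:area}. Hence $\xi$ vanishes on no ray of $\sigma$. It therefore lies in the interior of $\sigma^\vee$, and $x_\xi/R\to x_\infty>0$.

The profile of $\varphi$ may rise abruptly near $x_\xi$. We make the rise gradual by replacing the height $1$ with a convex function of $\xi$.

\begin{lemma}\label{lem:res}
Fix $\eps'>0$. There are a constant $M\ge1$, integers $k_0<x_\xi<k_1$ with $k_1-k_0=O(1)$, and a convex function $\chi_\xi\ge1$ on $[0,\infty)$, equal to $1$ on $[k_1,\infty)$, with the following properties. The function
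\[
\varphi_\xi=\min\big(M,(\chi_\xi\circ\xi-u)_+\big)\,1_{\{\xi\ge k_0\}}
\]
agrees with $(\chi_\xi\circ\xi-u)_+$ at lattice points. The difference $\psi_\xi=\varphi_\xi-\varphi$ is nonnegative, is supported in $\{k_0\le\xi\le k_1\}$, and satisfies
\[
\disc(f^\xi)-\disc(\psi_\xi^\xi)\ge-\eps'B-o(B).
\]
\end{lemma}

\begin{proof}
Let $m(x)$ be the minimum of $u$ on $\{\xi=x\}$. It is convex and nonincreasing, with $m(x_\xi)=1$. By Brunn--Minkowski,
\[
\Omega(x,s)=\Big(\frac1B\int_{\{\xi=x\}}(s-u)_+\Big)^{1/n}
\]
is concave on $\{x>0,\ s\ge m(x)\}$. Its inverse $\Theta(x,y)$ in the second variable is therefore convex. It is continuous and increasing in $y\ge0$, and $\Theta(x,0)=m(x)$.

The function $\omega=\Omega(\cdot,1)$ is continuous, concave and nondecreasing on $[x_\xi,\infty)$, and vanishes at $x_\xi$. Extend it by zero to the left. It is at most a constant $C_1=C_1(\xi)\ge1$ on $[x_\xi,x_\xi+R]$. For a large constant $H$, put
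\[
k_0=\lfloor x_\xi-C_1H\rfloor,\qquad k_1=\lceil x_\xi+C_1H\rceil,\qquad N=2C_1H+2 .
\]
Define $M$ by $M^{1/N}=n(n+1)N^{n+1}$.

For $\beta\ge1/H$, the maximum of $\omega(x)-\beta x$ on $[x_\xi,\infty)$ is attained at some $x_\beta\le k_1$. Define
\[
\omega_\beta(x)=\begin{cases}\big(\omega(x_\beta)+\beta(x-x_\beta)\big)_+,&x\le x_\beta,\\ \omega(x),&x\ge x_\beta.\end{cases}
\]
This function is nondecreasing, $\beta$-Lipschitz and concave on its support, and it vanishes for $x\le k_0$. It is at least $\omega$, depends continuously on $\beta$, and tends to $\omega$ as $\beta\to\infty$.

The function $\chi^\beta(x)=\Theta(x,\omega_\beta(x))$ equals $m$ up to $k_0$. It is convex to the left of $x_\beta$, because $\omega_\beta$ is convex there. It is at least $1$ everywhere, and equals $1$ on $[x_\beta,\infty)$. So it is convex on $[0,\infty)$.

For integers $k\ge0$, put $z_k=\chi^\beta(k)-m(k)$. Then $z_k=0$ for $k\le k_0$ and $z_k\le1$ for $k\ge k_1$. As $\beta\to\infty$, each $z_k$ has limit at most $1$. If $\max z_k\le M$ for $\beta=1/H$, use this value of $\beta$. Otherwise choose $\beta$ with $\max z_k=M$. Let $\chi_\xi$ be the piecewise linear interpolation of $\chi^\beta$ at the integers. All the assertions except the last inequality now hold, and $W=\varphi_\xi^\xi$ satisfies $W(k)=B\omega_\beta(k)^n$. We estimate the trapezium error of $W$ on $[k_0,k_1]$.

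\emph{Case 1: $\beta=1/H$.} If $W(k)>0$, then $W^{1/n}$ is concave on $[k,k+1]$ by Brunn--Minkowski, since $\chi_\xi$ is affine there. By (c), the error on such an interval is at most $C_\xi B/H^2$. On the one interval with $W(k)=0<W(k+1)$, it is at most $B/H^n$. The total is at most $C_\xi B/H$.

\emph{Case 2: $\max z_k=M$.} There is an integer $k$ with $k_0<k<k_1$ and $z_k\ge M^{1/N}\max(1,z_{k+1})$. Over the strip $k\le\xi\le k+1$, the region under the positive part of the graph of $\varphi_\xi$ is convex. Its closure contains a vertical segment of length $z_k$ at level $k$. It also contains a horizontal convex set of area at least $W(k+1)/z_{k+1}$ at level $k+1$. Taking their convex hull, and then using the concavity of $\omega_\beta$ on $[k,k_1]$, gives
\[
\int_k^{k+1}W\ge\frac{z_k\,W(k+1)}{n(n+1)z_{k+1}}\ge N^{n+1}W(k+1)\ge NW(k_1).
\]
This is at least the whole trapezium sum on $[k_0,k_1]$, so the error is at most $0$.

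The profile of $\eta\varphi+\psi_\xi$ is $0$ up to $k_0$, is $W$ on $[k_0,k_1]$, and is $(\eta\varphi)^\xi$ on $[k_1,\infty)$. By the two cases, (b) and (d), its discrepancy is at most $C_{\xi,\Lambda}B/H+o(B)$. Since $f-\psi_\xi=\eta-(\eta\varphi+\psi_\xi)$, the last inequality holds for large $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Lemma~\ref{lem:res} with $\eps'=\eps/\#\Xi$ to each resonant $\xi$, and put $\chi_\xi=1$ and $\psi_\xi=0$ for the others. The function
\[
g=\max\big(u,\ \max_\xi\chi_\xi\circ\xi\big)-1
\]
is convex, is at least $(u-1)_+$, and has the required support. We have
\[
h=u-g\le f_\infty+f-\max_\xi\psi_\xi,
\]
with equality at lattice points. This gives the last assertion of the theorem. By (a), $\disc(\max_\xi\psi_\xi)=\sum_\xi\disc(\psi_\xi^\xi)+o(B)$. Adding the estimates of Lemmas~\ref{lem:far}--\ref{lem:res} gives the inequality.
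\end{proof}

\section{Persistence for the worst 1-PS}\label{sec:main}

\begin{proposition}\label{prop:bounded}
Under the hypotheses of the Main Theorem, $w=\ell+v$ for large $d$, where $\ell=1+O(1/d)$ is affine, $0\le v\le C$, and $v=0$ wherever $\rho\ge C$.
\end{proposition}

\subsection{If $n\ge2$}
Take $\ell$ and $v$ as in Proposition~\ref{prop:size}. By Lemma~\ref{lem:count}(3), it suffices to bound $b(0)$. Suppose instead that $b(0)\to\infty$ along a sequence of degrees.

Whenever $b(t)\le c_0d$, Proposition~\ref{prop:size}(2) gives
\begin{equation}\label{eq:doubling}
S(t)\le Ct(b(t)+1),\qquad\text{and hence}\qquad b(2^{-k}t)\le C2^k(b(t)+1).
\end{equation}
Start at $t=\max v$ and halve $t$ until $b(t)\ge\min(b(0),\log d)$. By \eqref{eq:doubling}, this produces $t=t(d)$ with $b(t)\to\infty$ and $b(t)=O(\log d)$.

Fix $k\ge1$ and put $t'=2^{-k}t$. For large $d$ and $s\in[t',t]$ we have $1\le b(s)\le c_0d$, so
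\[
S(s/2)\le S(s)-\tfrac s2b(s)\le(1-c)S(s).
\]
Using Proposition~\ref{prop:size}(2) again, we can choose $k$ independently of $d$ so that
\begin{equation}\label{eq:tail}
\Delta(h_{t'})\ge-Ct'b(t')\ge-CS(t')\ge-C(1-c)^kt\,b(t)\ge-\tfrac1{16}t\,b(t).
\end{equation}

Put $B=b(t')\le C2^kb(t)$. The function $(v-t')_+/(t-t')$ is supported within distance $O(\log d)$ of the vertices. It is therefore a sum of convex functions $u^p$ with bounded support on the cones $dp+\sigma_p$. Theorem~\ref{thm:local} writes $u^p=g^p+h^p$ along a subsequence, with $g^p$ convex. For a sufficiently small $\eps$ it gives $\sum_p\disc(h^p)\ge\frac13b(t)$.

We compare $\Delta(h^p)$ with $\disc(h^p)$. The function $h^p$ is at most $1$ and is supported within distance $O(\log d)$ of $dp$. The lattice points missing from $A$ cost $O(1)$. The points where $h^p>0$ cost $o(1)$, since $w\ge1-C/d$. The $O(B)$ points where $h^p<0$ cost $o(B)$, since $h^p$ is bounded there and $w\le1+C/\rho$. Hence $\sum_p\Delta(h^p)\ge\frac14b(t)$ for large $d$.

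Since $\Delta(g^p)\ge0$, we conclude from \eqref{eq:tail} that
\[
0=\Delta(v)\ge\Delta(h_{t'})+(t-t')\sum_p\Delta(h^p)\ge\big(\tfrac18-\tfrac1{16}\big)t\,b(t)>0 .
\]
This contradiction proves Proposition~\ref{prop:bounded} for $n\ge2$. \qed

\subsection{If $n=1$}
For one singular point the result is due to \cite{JS}. The following argument allows two. Translate so that $Q$ starts at $0$. Let $\nu\in\Sigma$ be the vector of weights of the trapezium rule on $A$, and put $F(x)=\sum_{a\in A}(w_a-\nu_a)(x-a)_+$. For $x\in A$ we have $F(x)=\Delta((x-\cdot)_+)$. By Lemma~\ref{lem:opt}, $F\ge0$, and $F$ vanishes at $0$ and at the corners of $w$. Its slope jumps by $w_a-\nu_a$ at $a$.

Suppose that $k$ is a corner far from both ends. Then $w_k\ge\nu_k=1$. After a reflection, $w$ has negative slope to the left of $k$, so $w>1$ on $[0,k)$. Let $\gamma$ be the conductor of the monoid at $0$. The slope of $F$ is nonpositive just before $k$, and increases strictly at $\gamma+1,\dots,k-1$. So $F>0$ on $[\gamma,k-2]$. Thus $\gamma>0$, and $w$ is affine on $[k',k-1]$ for some $k'<\gamma$ in $A$ with $F(k')=0$.

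Comparing the slopes of $F$ after $k'$ and before $k$ gives $\sum_{k'<a<k}(w_a-\nu_a)\le0$. Hence $w\le1+C/k$ on $[k',k-1]$. But $\nu_a\ge1$ for $a\le\gamma$, and $\nu_\gamma\ge\frac32$. It follows that $F(\gamma+1)\le C/k-\frac12$, which is impossible for large $k$.

So $v=w-\ell$ is supported near the ends, for some supporting line $\ell$. Since all points of $\Sigma$ have the same sum, $\|w-1\|\le\|\nu-1\|\le C$. Thus $\ell$ and $v$ are bounded, and $\ell=\Pi\nu-\Pi v=1+O(1/d)$. \qed

\subsection{Proof of the Main Theorem}
Choose $r$ large, and let $U_p$ be the cone of nonnegative functions on $\Gamma_p$ that vanish outside the ball of radius $r$. For $u\in U_p$, put $E_p(u)=\int_{\sigma_p}\lch(u)$.

Cut $\sigma_p$ by a hyperplane beyond that ball whose intersection with $\sigma_p$ is a polytope with vertices in $\Gamma_p$. Then $\lch(u)$ vanishes beyond the cut, and below the cut it is the lower convex hull over a fixed finite set. The secondary fan of this set divides $U_p$ into finitely many relatively open rational cones. We refine them so that on each cone, the support and the induced subdivision are constant and $E_p$ is linear.

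By Proposition~\ref{prop:bounded}, $w_d=\ell_d+\sum_pu_{p,d}(\cdot-dp)$ with $u_{p,d}\in U_p$. By Lemma~\ref{lem:opt}, for large $d$ these data are the unique maximiser of
\[
J_d(\ell,(f_p))=\int_Q\ell+\sum_pE_p(f_p)-\frac12\Big\|\ell+\sum_pf_p(\cdot-dp)\Big\|^2,\qquad \ell\text{ affine},\ f_p\in U_p .
\]

Let $\tau$ be the product of the space of affine functions with one of the cones for each $p$. On $\tau$, the function $J_d$ is a strictly concave quadratic whose coefficients are polynomials in $d$. By Cramer's rule, the maximiser $x_\tau(d)$ of this quadratic on the span of $\tau$ is rational in $d$. The global optimum is the best of those $x_\tau(d)$ that lie in their own cone $\tau$. Which one this is depends on the signs of finitely many rational functions of $d$, so it is eventually constant. This gives the sets $I_p$ and proves (1).

For fixed $\ell_d$, the function $u_{p,d}$ maximises $E_p(u)-\langle\ell_d(dp+\cdot),u\rangle-\frac12\|u\|^2$ on $U_p$. As $E_p$ is concave, the maximiser is a $1$-Lipschitz function of the linear term. So $u_{p,d}$ is within $O(1/d)$ of the maximiser $u_p$ of
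\begin{equation}\label{eq:localJ}
E_p(u)-\sum_{\Gamma_p}u-\frac12\|u\|^2
\end{equation}
on $U_p$. Increasing $r$ does not change $u_{p,d}$. Hence $u_p$ is the unique maximiser of \eqref{eq:localJ} among all nonnegative functions of finite support, and depends only on $\Gamma_p$.

If $\Gamma_p\cong\NN^n$, the trapezium rule in each variable gives $E_p(u)\le\sum u-\frac12u(0)$. The convex function $u_{p,d}$ is largest at $0$, so its objective value is at most $(C/d-\frac12)u_{p,d}(0)$. Comparison with $u=0$ gives $u_{p,d}=0$. This proves (2).

Finally, $\ell_d=\Pi w-\Pi v=\Pi w+O(d^{-n})$. So (3) follows from Proposition~\ref{prop:bounded} and \eqref{eq:reg}. \qed

\section{Examples}\label{sec:ex}

We use twice that the average of a convex function over a lattice segment is at most its average over the lattice points of the segment.

\subsection{The exceptional weights need not be constant}

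\begin{example}\label{ex:pinch}
Let $P$ be the standard triangle, so that $s_P=6$, and write $x=a_1+a_2$. Take $\Gamma_0=\{0\}\cup\{a\in\NN^2:x\ge3\}$, and let the other two vertices be smooth. By symmetry $\ell_d$ is a function of $x$, and $\ell_d=1-3/d+O(d^{-2})$.

We claim that $u_{0,d}$ is $u=t(4-x)_+$, where $t$ is chosen so that
\[
F(k):=\langle\ell_d+u,(k-x)_+\rangle-k^3/6
\]
vanishes at $k=4$. This equation gives $t=\frac2{15}+\frac6{5d}+O(d^{-2})$, and it says that $E_0(u)=\langle\ell_d+u,u\rangle$. So it suffices to check that $E_0(f)\le\langle\ell_d+u,f\rangle$ for $f\in U_0$.

Averaging $\lch(f)$ over the segments where $x$ is constant reduces this to $F(k)\ge0$ for a bounded range of integers $k\ge3$. As $d\to\infty$ we have $F(3)\to\frac1{10}$ and $F(5)\to\frac9{10}$, and the second differences of $F$ at $k\ge4$ tend to $1$. This proves the claim for large $d$.

Thus $I_0$ consists of the origin and the four monomials of degree three. Their weights are, respectively,
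\[
\frac{23}{15}+\frac9{5d}+O(d^{-2})\qquad\text{and}\qquad\frac{17}{15}-\frac9{5d}+O(d^{-2}).
\]
Neither these weights nor their ratio is eventually constant.
\end{example}

\subsection{The role of the hypotheses}

\begin{example}\label{ex:product}
Let $w'_d\in\RR^{A'_d}$ be the worst weight vector of the cuspidal rational curve. The product of this curve with $\PP^1$ has exponents $A'_d\times\{0,\dots,d\}$. The vector $w(a,b)=\frac d{d+1}w_d'(a)$ satisfies $E(f)\le\langle w,f\rangle$, with equality at $f=w$. So it gives the worst 1-PS of the product. Since $w'_d$ has a corner for large $d$ \cite{JS}, the graph of $w$ has a crease of length $d$. It is not affine outside a set of bounded size.
\end{example}

\begin{proposition}\label{prop:necessary}
Suppose that for infinitely many $d$, the vector $w_d$ is affine outside a neighbourhood of the vertices of fixed radius. Then $P$ is relatively K-semistable.
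\end{proposition}

\begin{proof}
By Lemma~\ref{lem:simplex} we may take $n\ge2$. Write $w=\ell+v$, with $v\ge0$ supported near the vertices. Since $w\ge0$ has sum $\vol(Q)$, the function $\ell$ is bounded. Then $\Delta(v)=0$ gives $\|v\|^2\le C\|v\|$, so $v$ is bounded and $\ell=\Pi w+O(d^{-n})$. For a polynomial $f$ that is convex on $P$, equations \eqref{eq:EM} and \eqref{eq:reg} give
\[
0\le\Delta(f(\cdot/d))=\tfrac12d^{n-1}\mathcal L(f)+O(d^{n-2}).
\]
Such polynomials are uniformly dense among convex functions.
\end{proof}

\section{Future work}
Our proof gives no bound on $d_0$. It does not decide persistence for polytopes that are relatively K-semistable but not uniformly stable. We also do not know whether Theorem~\ref{thm:surface} holds for $n\ge3$. Finally, \eqref{eq:localJ} is Mumford's difference of multiplicity and colength with a quadratic penalty. It makes sense for filtrations of any local ring, and one may ask whether its maximum is attained for every isolated singularity.

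\appendix

\section{Proofs of Lemmas \ref{lem:count}, \ref{lem:quad} and \ref{lem:stab}}\label{app:A}

Triangulate $P$ and subdivide the dilated simplices into lattice simplices of bounded size. This shows that each $x\in Q$ is a convex combination of lattice points within distance $C$, lying on the same faces. If $x\notin K$, one of them is also outside $K$. We call this step \emph{rounding}.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
(1) Let $\operatorname{pr}$ be the nearest point map to $K$. Follow the ray from $\operatorname{pr}(a)$ through $a$ to $\partial Q$, and round to a lattice point $a'\in D\cap\partial Q$. Since $\operatorname{pr}$ is $1$-Lipschitz and constant on the ray, $|a-\operatorname{pr}(a')|\le r+C$.

(2) Any chord of $Q$ through $a\in D$ has an endpoint in $D$, which we round to $a'$. If $a$ is within distance $cd$ of $dp$, take the chord in a fixed direction parallel to a bounded cross-section of $\sigma_p$. Then $\rho(a)$ and $\rho(a')$ are comparable, and each $a'$ is used at most $C\rho(a')$ times. For the other $a$, use any fixed direction. Then $\rho(a)\ge cd$, and each $a'$ is used at most $Cd$ times.

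(3) On each edge, $K$ contains one of the first $b+1$ lattice points from either end. The convex hull of these points contains every point of $Q$ at distance at least $Cb$ from the vertices.

(4) Project from $do$ to $\partial Q$, and round.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
As in \cite{LY}, we patch local quadrature rules with a partition of unity. Ours is indexed by edges.

For an edge $e$ of $Q$, let $T_e\supset Q$ be cut out by the facets containing $e$. By \eqref{eq:iso}, $T_e\cong\RR_{\ge0}^{n-1}\times\RR$, so it is tiled by unit cubes. Every point of $P$ other than a vertex lies, for some edge, only on facets containing that edge. So there is a smooth partition of unity $(\theta_e)$ on $P$ minus its vertices, homogeneous of degree zero near each vertex, such that the support of $\theta_e$ avoids the facets not containing $e$. Dilate it to $Q$. Where $\rho\ge2$, we have $|\nabla^k\theta_e|\le C\rho^{-k}$ for $k\le2$, and $Q$ coincides with $T_e$ within distance $c\rho(x)$ of each point $x$ of the support.

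For $\rho(x)\ge C$, let $\pi_x$ be the average, with weights $\theta_e(x)$, of the multilinear interpolation weights on the cube of $T_e$ containing $x$. For the other $x$, use the bounded simplices above. Then $\pi_x$ is a probability measure on nearby lattice points of $Q$, with barycentre $x$.

Put $\tau(a)=\int_Q\pi_x(a)\,dx$. The multilinear hat function is even and has integral $1$. When it is centred on $\partial T_e$, at most half of its mass lies in $T_e$. Taylor expansion of $\theta_e$ therefore gives
\[
\tau\le1+C\rho^{-2}\ \text{ in the interior},\qquad\tau\le\tfrac12+C\rho^{-1}\ \text{ on }\partial Q .
\]

We have $h_t(x)\le\sum_a\pi_x(a)h_t(a)$ unless the support of $\pi_x$ meets both $\{v>t\}$ and $\{v\le t\}$. By Lemma~\ref{lem:count}(1), such $x$ have total volume at most $Cb(t)$. Using Lemma~\ref{lem:count}(2), we obtain
\[
\int_Qh_t\le\sum_Qh_t-\frac12S(t)+C\sum_{\partial Q}\frac{h_t}\rho+Ct\,b(t).
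\]
The third term on the right is at most $\eps S(t)+C_\eps t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Write $S=S(t)$, and fix $\lambda<1$. By Lemma~\ref{lem:count}(4), the points outside $Q_\lambda$ contribute at most $C(1-\lambda)S$ to the left side. By Lemma~\ref{lem:count}(3), we can choose $c_0$ so that $h_t=v$ on $Q_{(1+\lambda)/2}$.

Rounding gives $\int_Qh_t\le C\sum_Qh_t\le CdS$. By convexity, near $Q_\lambda$ the function $v$ is at most $C_\lambda Sd^{1-n}$ and has Lipschitz constant at most $C_\lambda Sd^{-n}$. These bounds control the errors in the Riemann sums below.

Put $v_\lambda(x)=v(do+\lambda(x-do))$. Then $v_\lambda\le h_t$, and a change of variables gives
\[
\frac1d\sum_Qs_P(\cdot/d)h_t\le\frac1d\int_Qs_P(\cdot/d)v_\lambda+C(1-\lambda)S+\frac{C_\lambda S}d .
\]
By stability, the first term on the right is at most $(1-\delta)\int_{\partial Q}v_\lambda\le(1-\delta)S+C_\lambda S/d$. Take $\lambda$ close to $1$, and then $d$ large.
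\end{proof}

\section{Proof of Theorem \ref{thm:surface}}\label{app:B}

Each $\sigma_p$ is a vertex cone of a lattice triangle, so the Main Theorem provides $u_p$. Since $E_p$ is concave and homogeneous, maximality in \eqref{eq:localJ} gives
\begin{equation}\label{eq:localKKT}
E_p(f)\le\langle1+u_p,f\rangle
\end{equation}
for all finitely supported $f\ge0$, with equality at $f=u_p$.

\subsection{Bounds without stability}
Take $\ell$ and $v$ as in Section~\ref{sec:size}. Put $S=\sum_{\partial Q}v$ and $V=\|v-\Pi v\|$. From $\Delta(v)=0$, Lemma~\ref{lem:quad} and \eqref{eq:reg}, we get
\[
V^2+\tfrac14S\le C\max v+\frac Cd\sum_Qv .
\]
The convex function $v-\Pi v$ has mean absolute value at most $CV/d$ on $A$, so its subgradients on $Q_\lambda$ have norm at most $C_\lambda V/d^2$. Since $v$ has its minimum $0$ at $do$, this gives $v\le C_\lambda V/d$ on $Q_\lambda$. By Lemma~\ref{lem:count}(4),
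\[
\frac1d\sum_Qv\le C(1-\lambda)S+C_\lambda V .
\]
Also $\max v\le V+CS/d$. Taking $\lambda$ close to $1$ shows that $V$ and $S$ are bounded. As in Proposition~\ref{prop:size}, it follows that $v\le C/\rho$ and $\ell=1+O(1/d)$. Moreover $\|v\|\le C$.

Along a subsequence, $v(dp+\cdot)$ therefore converges pointwise on $\sigma_p\cap\ZZ^2$ to a square summable function $y_p\ge0$, with $\sum_{\partial\sigma_p}y_p<\infty$. Because $v\le C/\rho$, it suffices to show that every such limit equals $u_p$ on $\Gamma_p$.

\subsection{Identifying the limit}
Fix $s>0$. Let $g$ be the largest convex function below $h_s$, and put $q=h_s-g$, so that $0\le q\le s$.

Suppose that a supporting affine function of $v$ at $x$ exceeds $s$ at a vertex. It is at most $s/2$ at distance $C/s$ along both adjacent edges, and it is nonnegative at $x$. So $\rho(x)\le C_s$. At all other points $g=v=h_s$. Hence $q$ is supported in triangles $T_p$ at the vertices, whose size is independent of $d$.

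Write $q=\int_0^s(1_{\{v>t\}}-1_{\{g>t\}})\,dt$. The levels $t\le C/d$ contribute $o(1)$ to $\disc(q)$. For larger $t$, Lemma~\ref{lem:count}(3) shows that near $dp$, each of the two sets is a bounded subset of $dp+\sigma_p$ with convex complement. If it contains $b$ lattice points of $T_p\cap\partial Q$, then its intersection with $T_p$ is a difference of convex sets of diameter at most $Cb$. Its discrepancy is then at most $Cb$ in absolute value. Since $g\le v$ and $w\ge1-C/d$, we obtain
\[
\Delta(q)\ge-\eps(s)-o(1),\qquad\eps(s):=Cs+C\sum_p\sum_{\partial\sigma_p}\min(y_p,s).
\]
By dominated convergence, $\eps(s)\to0$ as $s\to0$.

Now $\Delta((v-s)_+)=-\Delta(g)-\Delta(q)\le\eps(s)+o(1)$. Bound the integral of $(v-s)_+$ using \eqref{eq:localKKT}. Letting $d\to\infty$ and then $s\to0$ gives
\[
\sum_p\langle y_p-u_p,y_p\rangle\le0 .
\]
On the other hand, $\langle1+u_p,u_p\rangle=E_p(u_p)\le\langle w,u_p(\cdot-dp)\rangle$. In the limit this gives $\langle y_p-u_p,u_p\rangle\ge0$. Subtracting, we find $\sum_p\|y_p-u_p\|^2\le0$. \qed

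\begin{thebibliography}{99}

\bibitem{BV} M. Brion and M. Vergne, \emph{Lattice points in simple polytopes}, J. Amer. Math. Soc. \textbf{10} (1997), 371--392.

\bibitem{CLS} B. Chen, A.-M. Li and L. Sheng, \emph{Uniform K-stability for extremal metrics on toric varieties}, J. Differential Equations \textbf{257} (2014), 1487--1500.

\bibitem{Don} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{HMQS} C. Huneke, L. Ma, P. H. Quy and I. Smirnov, \emph{Asymptotic Lech's inequality}, arXiv:1907.08344.

\bibitem{JS} J. Jackson and D. Swinarski, \emph{The worst destabilizing 1-parameter subgroup for toric rational curves with one unibranch singularity}, arXiv:2502.00458.

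\bibitem{Kempf} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{LY} K. L. Lee and N. Yotsutani, \emph{Asymptotic Chow stability of uniformly K-stable toric varieties}, arXiv:2405.06883.

\bibitem{LSY} C. Li, L. Sheng and Y. Yao, \emph{K-unstable toric varieties and secondary polytopes}, arXiv:2610.05179.

\bibitem{MaS} L. Ma and I. Smirnov, \emph{Lech--Mumford constant and stability of local rings}, arXiv:2508.19893.

\bibitem{MS} I. Morrison and D. Swinarski, \emph{Gr\"obner techniques for low-degree Hilbert stability}, Exp. Math. \textbf{20} (2011), 34--56.

\bibitem{Mumford} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. \textbf{23} (1977), 39--110.

\bibitem{QSD} \emph{Quantized semistable decompositions and external-boundary localization via secondary polytopes}, arXiv:2612.36819.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Optimal test-configurations for toric varieties}, J. Differential Geom. \textbf{80} (2008), 501--523.

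\bibitem{Yao} Y. Yao, \emph{The maximal destabilizers for Chow and K-stability}, arXiv:2511.16401.

\end{thebibliography}

\end{document}
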